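\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mthree}{\mathbb M^{3\times3}}
\newcommand{\ms}{\mathbb M^{3\times3}_{\mathrm{sym}}}
\newcommand{\md}{\mathbb M^{3\times3}_D}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\intom}[1]{\int_\Omega #1\,dx}
\newcommand{\intt}[1]{\int_{-\frac12}^{\frac12}#1\,dx_3}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}

\title[A short derivation of linearized plastic plate models]{A short derivation of linearized plastic plate models from 3D finite elastoplasticity}
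\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davoli's theorem on thin plates in finite plasticity with hardening. If $\ep$ is the thickness and the energy per unit volume is of order $\ep^{2\alpha-2}$, $\alpha\ge3$, then almost minimizers converge strongly to minimizers of an elastoplastic plate model, which is of Von K\'arm\'an type for $\alpha=3$ and fully linearized for $\alpha>3$. Beyond textbook facts on Sobolev spaces we use only the $L^2$ geometric rigidity estimate. No regularized field of rotations and no equi-integrability argument is needed: one a priori estimate, applied twice, gives both compactness and strong convergence.
\end{abstract}
\maketitle

\section{Introduction}

A plate theory is justified variationally by showing that its minimizers are limits of almost minimizers of the three-dimensional energy. In nonlinear elasticity this was done by Friesecke, James and M\"uller \cite{FJM,FJM2} for a whole range of energy scalings. In finite plasticity, Mielke and Stefanelli \cite{MS} justified the passage to small strains on a fixed body. Davoli \cite{D1} then treated the two limits simultaneously.

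In her setting the plate occupies $\omega\times(-\frac\ep2,\frac\ep2)$, the deformation gradient is the product of an elastic and a plastic factor, and the energy consists of an elastic, a hardening and a dissipative term. When the energy per unit volume is of order $\ep^{2\alpha-2}$, with $\alpha\geq3$, the $\Gamma$-limit is
\[
\intom{\Big(Q_2\big(\sym\nabla'u+\tfrac\kappa2\nabla'v\otimes\nabla'v-x_3(\nabla')^2v-p'\big)+B(p)+H_D(p-p^0)\Big)}.
\]
Here $u$ and $v$ are the in-plane and out-of-plane displacements, $p$ is the linearized plastic strain, and $\kappa=1$ if $\alpha=3$, $\kappa=0$ otherwise. Her main result \cite[Theorem 5.1]{D1} states that the displacements and plastic strains of almost minimizers converge strongly, up to subsequences, to a minimizer of this functional. We give a new proof of that result (Theorem \ref{main}) and of the underlying $\Gamma$-convergence (Theorems \ref{liminf} and \ref{limsup}).

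The proof in \cite{D1} draws on a long chain of earlier results. The gradient is approximated by a Sobolev field of rotations \cite[Theorem 6]{FJM2}. The deformation is normalized by a rigid motion, which is then estimated from the boundary condition as in \cite[Lemma 13]{LM}. The limit displacements and strain are identified through \cite[Lemmas 1 and 2, Corollary 1]{FJM2}, and the recovery sequence uses the Lusin-type truncation of \cite[Proposition A.2]{FJM}. Strong convergence is referred to \cite{D2}, where it rests on the equi-integrability argument of \cite[Section 7.2]{FJM2}. We know of no later simplification. Derivations of related plate models, such as \cite{FK,BS,BFM}, still pass through the rotation field, and equi-integrability is still the usual way to strong convergence (see \cite{NR}). In the linearization of elasticity, rigidity has recently been replaced by an approximation theorem for almost isometric maps \cite{CDM}; we do not use that theorem.

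Our proof replaces this chain by three observations.
\begin{enumerate}
\item Only the direction of the vertical fibres needs a Sobolev approximation, and the first moment of the deformation in $x_3$ already is one. It is given by a linear formula and inherits the boundary condition. Nothing has to be mollified, projected onto $SO(3)$ or normalized.
\item The upper left $2\times2$ block of $R\in SO(3)$ lies within $\frac12|Re_3-e_3|^2$ of $SO(2)$. So the in-plane displacement is controlled by rigidity in dimension two, on the fixed domain $\omega$. The limit strain can then be read off from the Cauchy--Green tensor.
\item The resulting estimate (Theorem \ref{plate}) applies also to the difference between an almost minimizer and a recovery sequence. This gives strong convergence directly.
\end{enumerate}

Several ingredients are borrowed. The scaling of the displacement is the classical one \cite{C}. Means and first moments are the basis of Griso's decomposition of plate displacements \cite{G}, and the first moment also appears in \cite{FJM2,LM,D1}, alongside the rotation field. The closest precedent for Theorem \ref{plate} is due to Blanchard and Griso \cite{BG1,BG2}. For homogeneous boundary data they obtain Korn-type inequalities with the same linear plus quadratic right-hand side, by means of a regularized matrix field and the linear Korn inequality; our contribution is the proof of the estimate and its second use. Fixing a rotation by a trace inequality goes back to \cite{DNP}, and comparing two deformations by rigidity is in the spirit of \cite{CM}. The truncation in Lemma \ref{quad} comes from \cite{FJM,DNP}, and the ansatz in Lemma \ref{ansatz} from \cite{FJM2,D1}. The Gronwall argument for the dissipation and the multiplicative plastic competitor come from \cite{MS}. All of these are proved here in the form we need. The only result we quote, apart from textbook material, is Theorem \ref{fjm}.

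Section \ref{prel} describes the model. Section \ref{comp} contains the a priori estimate, compactness and the lower bound, and Section \ref{rec} the upper bound. The main theorem is proved in Section \ref{fin}.

\section{Preliminaries and setting}\label{prel}

Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and let $\gamma_d\subset\partial\omega$ be measurable with $\mathcal H^1(\gamma_d)>0$. Put $\Omega:=\omega\times(-\frac12,\frac12)$ and $\Gamma_d:=\gamma_d\times(-\frac12,\frac12)$. We fix $\alpha\ge3$, let $\ep\to0$ along a sequence in $(0,1)$, and write
\[
\delta:=\ep^{\alpha-1},\qquad\tau:=\ep^{\alpha-2},\qquad\kappa:=\begin{cases}1&\text{if }\alpha=3,\\0&\text{if }\alpha>3.\end{cases}
\]
Thus $\delta=\ep\tau$, $\tau^2\le\delta$ and $\tau^2/\delta\to\kappa$.

A prime denotes the first two components of a vector, or the upper left $2\times2$ block of a matrix, and $\nabla'$ is the gradient in $x'$. Matrices carry the Frobenius norm, and $\md$ is the space of symmetric trace-free matrices. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\bar f$ for the mean of $f$ in $x_3$. Functions on $\omega$ are also regarded as functions on $\Omega$. Constants $C$ do not depend on $\ep$. We shall often use the following consequence of dominated convergence.
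\begin{itemize}
\item[(M)] If $g^\ep$ is uniformly bounded and tends to $g$ in measure, and $f^\ep\to f$ weakly (strongly) in $L^2$, then $g^\ep f^\ep\to gf$ weakly (strongly) in $L^2$.
\end{itemize}

\medskip\noindent{\bf The elastic energy}\\
The density $W_{el}:\mthree\to[0,+\infty]$ is finite and continuous on $\{\det F>0\}$, and equals $+\infty$ elsewhere. For a constant $c_0>0$ and a quadratic form $Q$,
\begin{itemize}
\item[(H1)] $W_{el}(RF)=W_{el}(F)$ for every $R\in SO(3)$,
\item[(H2)] $W_{el}(F)\ge c_0\dist^2(F,SO(3))$,
\item[(H3)] $W_{el}(\Id+X)=Q(X)+o(|X|^2)$ as $X\to0$.
\end{itemize}
In particular, $Q$ is positive definite on $\ms$.

\medskip\noindent{\bf The hardening energy}\\
Let $K$ be a compact neighbourhood of $\Id$ in $SL(3)$. The density $W_{hard}$ equals $+\infty$ outside $K$. On $K$ it agrees with a continuous function $\widetilde W_{hard}:\mthree\to[0,+\infty)$ such that, for a quadratic form $B$,
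\begin{itemize}
\item[(H4)] $\widetilde W_{hard}(\Id+X)\ge c_0|X|^2$, and $\widetilde W_{hard}(\Id+X)=B(X)+o(|X|^2)$ as $X\to0$.
\end{itemize}

\medskip\noindent{\bf The dissipation}\\
Let $H_D:\md\to[0,+\infty)$ be convex and positively one-homogeneous, with $H_D(X)\ge c_0|X|$. Let $H$ be its extension by $+\infty$ to $\mthree$. For $P_0,P\in SL(3)$ set
\[
D(P_0,P):=\inf\Big\{\int_0^1H(\dot cc^{-1})\,dt:\ c\in C^1([0,1];\mthree),\ \det c>0,\ c(0)=\Id,\ c(1)=PP_0^{-1}\Big\}.
\]

\medskip\noindent{\bf Formulation of the problem}\\
We work on the rescaled plate $\Omega$ and describe a deformation $y\in W^{1,2}(\Omega;\R^3)$ by its \emph{scaled displacement} $U$, defined by
\[
y=\begin{pmatrix}x'\\ \ep x_3\end{pmatrix}+\begin{pmatrix}\delta U'\\ \tau U_3\end{pmatrix}.
\]
The scaled gradient $\nabla_\ep y:=(\nabla'y\,|\,\ep^{-1}\partial_3y)$ is then an affine function of $U$:
\begin{equation}\label{grad}
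\nabla_\ep y=F_\ep[U]:=\Id+\tau\begin{pmatrix}\ep\nabla'U'&\partial_3U'\\(\nabla'U_3)^T&\ep^{-1}\partial_3U_3\end{pmatrix}.
\end{equation}
For $u\in W^{1,2}(\omega;\R^2)$ and $v\in W^{2,2}(\omega)$ we set
\begin{gather*}
U_{u,v}:=\begin{pmatrix}u-x_3\nabla'v\\v\end{pmatrix},\qquad
A_v:=\begin{pmatrix}0&-\nabla'v\\(\nabla'v)^T&0\end{pmatrix},\\
e(u,v):=\sym\nabla'u+\tfrac\kappa2\nabla'v\otimes\nabla'v-x_3(\nabla')^2v.
\end{gather*}

Fix $u^0\in W^{1,\infty}(\omega;\R^2)$ and $v^0\in W^{2,\infty}(\omega)$. The admissible class $\A_\ep$ consists of the pairs $(y,P)\in W^{1,2}(\Omega;\R^3)\times L^2(\Omega;SL(3))$ such that
\begin{equation}\label{bc}
U=U_{u^0,v^0}\quad\text{on }\Gamma_d.
\end{equation}
Given a preexistent plastic strain $P^{\ep,0}=\Id+\delta p^{\ep,0}\in L^2(\Omega;SL(3))$, the energy is
\[
\J^\ep_\alpha(y,P):=\frac1{\delta^2}\intom{\big(W_{el}(\nabla_\ep y\,P^{-1})+W_{hard}(P)\big)}+\frac1\delta\intom{D(P^{\ep,0},P)}.
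\]
For a sequence $(y^\ep,P^\ep)\in\A_\ep$ with scaled displacements $U^\ep$, we put
\[
u^\ep:=(\bar U^\ep)',\qquad v^\ep:=\bar U^\ep_3,\qquad p^\ep:=(P^\ep-\Id)/\delta.
\]
These quantities, the energy and the boundary condition are those of \cite{D1}. The constitutive hypotheses made there imply ours.

\section{Compactness and liminf inequality}\label{comp}

We start from the rigidity estimate \cite[Theorem 3.1]{FJM}; for the uniformity of the constant see also \cite[Theorem 5]{FJM2}.

\begin{teo}\label{fjm}
Let $O\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. For every $\varphi\in W^{1,2}(O;\R^n)$ there is $Z\in SO(n)$ with
\[
\|\nabla\varphi-Z\|_{L^2(O)}\le C(O)\|\dist(\nabla\varphi,SO(n))\|_{L^2(O)}.
\]
The constant is invariant under dilations, and is uniform over images of a cube under uniformly bi-Lipschitz maps.
\end{teo}

Since $\partial\omega$ is Lipschitz, there are $r_0,\Lambda>0$ with the following property. For $a\in\overline\omega$ and $0<r<r_0$ there is a Lipschitz domain $\omega_{a,r}$, which is a $\Lambda$-bi-Lipschitz image of $(0,r)^2$, such that
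\begin{equation}\label{cells}
\{x'\in\omega:|x'-a|<2r\}\subset\omega_{a,r}\subset\{x'\in\omega:|x'-a|<\Lambda r\}.
\end{equation}
Indeed, away from $\partial\omega$ take a square. Near $\partial\omega$ take $\{|x_1-a_1|<2r,\ 0<x_2-g(x_1)<Cr\}$, in coordinates where $\omega$ lies locally above the graph of a Lipschitz function $g$. When $a$ runs through an $r$-separated set, these cells have overlap bounded independently of $r$.

The next estimate is the core of the paper. The field $R$ in it is merely measurable, and may depend on $x_3$.

\begin{teo}\label{plate}
Let $\ep<r_0$. Let $U\in W^{1,2}(\Omega;\R^3)$ be such that the trace of $U_3$ on $\Gamma_d$ does not depend on $x_3$, and let $R:\Omega\to SO(3)$ be measurable. Set
\[
F:=F_\ep[U],\qquad m:=\delta^{-1}\|F-R\|+\|U'\|_{L^2(\Gamma_d)}.
\]
Then there is $\beta\in W^{1,2}(\omega;\R^3)$ such that
\begin{equation}\label{dir}
\|\beta\|_{W^{1,2}(\omega)}\le Cm,\qquad\|Re_3-e_3-\tau\beta\|\le C\delta m.
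\end{equation}
Moreover,
\begin{equation}\label{inpl}
\|\nabla'U'\|\le C(m+m^2).
\end{equation}
The constant depends only on $\omega$ and $\gamma_d$.
\end{teo}

\begin{proof}
Let $y$ be the deformation with scaled displacement $U$.

\emph{Step 1: oscillation across the thickness.} Apply Theorem \ref{fjm} to $y(x',x_3/\ep)$ on $\omega_{a,\ep}\times(-\frac\ep2,\frac\ep2)$, and call $Z_a$ the rotation obtained. As $\bar F$ is the best $L^2$ approximation of $F$ by maps independent of $x_3$, on $O_a:=\omega_{a,\ep}\times(-\frac12,\frac12)$ we have
\[
\int_{O_a}|F-\bar F|^2\,dx\le\int_{O_a}|F-Z_a|^2\,dx\le C\int_{O_a}|F-R|^2\,dx.
\]
Summing over a maximal $\ep$-separated subset of $\omega$ gives
\begin{equation}\label{osc}
\|F-\bar F\|\le C\delta m.
\end{equation}

\emph{Step 2: the first moment.} Define $\beta$ by
\begin{equation}\label{mom}
e_3+\tau\beta:=\frac{12}\ep\intt{x_3\,y}=\intt{6\big(\tfrac14-x_3^2\big)Fe_3},
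\end{equation}
where we have integrated by parts. The weight in the last integral has mean one, so \eqref{osc} gives $\|e_3+\tau\beta-\bar Fe_3\|\le C\delta m$. Since $\|\bar F-R\|\le C\delta m$, the second bound in \eqref{dir} follows. The first integral in \eqref{mom} shows that
\[
\nabla'\beta=\frac{12}\delta\intt{x_3\big(\nabla'y-\overline{\nabla'y}\big)}\quad\text{in }\omega,\qquad
\beta=12\intt{x_3\begin{pmatrix}U'\\0\end{pmatrix}}\quad\text{on }\gamma_d.
\]
Hence $\|\nabla'\beta\|+\|\beta\|_{L^2(\gamma_d)}\le Cm$ by \eqref{osc}, and Poincar\'e's inequality completes the proof of \eqref{dir}.

\emph{Step 3: rigidity in the plane.} Let $t:=|Re_3-e_3|\le2$ and $\rho:=|Re_3-e_3-\tau\beta|$. From $t^2\le t\tau|\beta|+2\rho$ we get $t^2\le\tau^2|\beta|^2+4\rho$. By \eqref{dir}, the embedding $W^{1,2}(\omega)\subset L^4(\omega)$ and $\tau^2\le\delta$,
\[
\|t^2\|\le C\delta(m+m^2).
\]
At each point use Euler angles to write $R=Z_1XZ_2$, where $Z_1,Z_2$ are rotations about $e_3$ and $X$ is a rotation about $e_1$. Then $R'=Z_1'\operatorname{diag}(1,R_{33})Z_2'$, and so
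\[
\dist(R',SO(2))\le1-R_{33}=\tfrac12t^2.
\]
Therefore $\|\dist(\bar F',SO(2))\|\le C\delta(m+m^2)$. Now $\bar F'$ is the gradient of the planar map $x'+\delta\bar U'$. Theorem \ref{fjm} on $\omega$ and Poincar\'e's inequality give $Z\in SO(2)$ and $z\in\R^2$ with
\[
\|\delta\bar U'-(Z-\Id)x'-z\|_{W^{1,2}(\omega)}\le C\delta(m+m^2).
\]
Let $a$ be the barycentre of $\gamma_d$. Since $Z-\Id$ is a multiple of a rotation and $\|\bar U'\|_{L^2(\gamma_d)}\le m$, the trace inequality yields
\[
\tfrac1{\sqrt2}|Z-\Id|\,\|x'-a\|_{L^2(\gamma_d)}\le\|(Z-\Id)x'+z\|_{L^2(\gamma_d)}\le C\delta(m+m^2).
\]
The last two estimates give $\|\nabla'\bar U'\|\le C(m+m^2)$. By \eqref{osc} we also have $\|\nabla'U'-\nabla'\bar U'\|\le Cm$, and \eqref{inpl} follows.
\end{proof}

We need two lower semicontinuity lemmas. The first keeps a remainder, which will later give strong convergence of the strains.

\begin{lem}\label{quad}
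Let $V\subset\mthree$ be a subspace and $q$ a quadratic form on $V$. Let $f:V\to[0,+\infty]$ be a Borel function with $f(X)\ge c_0|X|^2$ and $f(X)=q(X)+o(|X|^2)$ as $X\to0$. If $X^\ep\deb X$ in $L^2(\Omega;V)$, then
\[
\liminf_{\ep\to0}\Big(\frac1{\delta^2}\intom{f(\delta X^\ep)}-c_0\|X^\ep-X\|^2\Big)\ge\intom{q(X)}.
\]
\end{lem}

\begin{proof}
The function $f_0:=f-c_0|\cdot|^2$ is nonnegative. Hence $q_0:=q-c_0|\cdot|^2$ is nonnegative, and so convex. The indicator function $\chi^\ep$ of $\{|X^\ep|\le\delta^{-1/2}\}$ tends to $1$ in measure, so $\chi^\ep X^\ep\deb X$ by (M). Since $\delta\chi^\ep X^\ep\to0$ uniformly,
\[
\liminf_{\ep\to0}\frac1{\delta^2}\intom{f_0(\delta X^\ep)}\ge\liminf_{\ep\to0}\intom{q_0(\chi^\ep X^\ep)}\ge\intom{q_0(X)}.
\]
It remains to add $c_0(\|X^\ep\|^2-\|X^\ep-X\|^2)$, which tends to $c_0\|X\|^2$.
\end{proof}

\begin{lem}\label{diss}
Let $P^\ep=\Id+\delta p^\ep$ take values in $SL(3)$. If $p^\ep\deb p$ and $p^{\ep,0}\deb p^0$ in $L^2(\Omega;\mthree)$, then
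\[
\liminf_{\ep\to0}\frac1\delta\intom{D(P^{\ep,0},P^\ep)}\ge\intom{H(p-p^0)}.
\]
\end{lem}

\begin{proof}
The functions $H_n(X):=\min_{Y\in\md}(H_D(Y)+n|X-Y|)$ are finite, convex and positively one-homogeneous, and they increase to $H$.

Suppose that $P_0,P\in SL(3)$ satisfy $D(P_0,P)+|P_0-\Id|<s\le1$. Take a path $c$ in the definition of $D(P_0,P)$ with cost $\ell<s$, and put $Y:=\dot cc^{-1}\in\md$ and $g:=cP_0$. Then $\dot g=Yg$ and $\int_0^1|Y|\,dt\le\ell/c_0$, so $|g-\Id|\le Cs$ by Gronwall's lemma. Thus
\begin{equation}\label{path}
\Big|P-P_0-\int_0^1Y\,dt\Big|=\Big|\int_0^1Y(g-\Id)\,dt\Big|\le Cs\ell.
\end{equation}
By Jensen's inequality $H_D(\int_0^1Y\,dt)\le\ell$. Taking the infimum over paths, we obtain
\[
H_n(P-P_0)\le(1+Cns)D(P_0,P).
\]

We may assume that $\intom{D(P^{\ep,0},P^\ep)}\le C\delta$. Then the indicator function $\chi^\ep$ of the set $\{D(P^{\ep,0},P^\ep)+|P^{\ep,0}-\Id|<\sqrt\delta\}$ tends to $1$ in measure. By (M), convexity, and the last inequality with $s=\sqrt\delta$,
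\[
\intom{H_n(p-p^0)}\le\liminf_{\ep\to0}\intom{H_n\big(\chi^\ep(p^\ep-p^{\ep,0})\big)}\le\liminf_{\ep\to0}\frac1\delta\intom{D(P^{\ep,0},P^\ep)}.
\]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

We now define the limit functional. For a symmetric $2\times2$ matrix $X$ let
\[
Q_2(X):=\min\{Q(Y):Y\in\ms,\ Y'=X\}.
\]
The minimizer $\mathbb LX$ is unique and linear in $X$. Let $\A$ be the set of triples $(u,v,p)$ in $W^{1,2}(\omega;\R^2)\times W^{2,2}(\omega)\times L^2(\Omega;\md)$ such that
\begin{equation}\label{bclim}
u=u^0,\qquad v=v^0,\qquad\nabla'v=\nabla'v^0\qquad\text{on }\gamma_d.
\end{equation}
On $\A$ we set
\[
\J_\alpha(u,v,p):=\intom{\big(Q_2(e(u,v)-p')+B(p)+H_D(p-p^0)\big)}.
\]

If $(y^\ep,P^\ep)$ has finite energy, its elastic strain has positive determinant almost everywhere. We write its pointwise polar decomposition as
\begin{equation}\label{polar}
F^\ep(P^\ep)^{-1}=R^\ep(\Id+\delta E^\ep),\qquad\text{where }F^\ep:=\nabla_\ep y^\ep.
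\end{equation}
Here $R^\ep\in SO(3)$, the matrix $\Id+\delta E^\ep$ is symmetric and positive definite, and $\delta|E^\ep|$ is the distance of \eqref{polar} from $SO(3)$. Multiplying by $P^\ep$ gives the exact identity
\begin{equation}\label{exact}
F^\ep=R^\ep(\Id+\delta G^\ep),\qquad G^\ep:=E^\ep P^\ep+p^\ep.
\end{equation}

\begin{teo}\label{liminf}
Assume that $p^{\ep,0}\deb p^0$ in $L^2(\Omega;\mthree)$, with $p^0\in L^2(\Omega;\md)$. Let $(y^\ep,P^\ep)\in\A_\ep$ satisfy $\J^\ep_\alpha(y^\ep,P^\ep)\le C$. Then there are $(u,v,p)\in\A$ and $E\in L^2(\Omega;\ms)$ such that, up to a subsequence,
\begin{gather}
U^\ep\deb U_{u,v}\ \text{ in }W^{1,2},\qquad p^\ep\deb p\ \text{ and }\ E^\ep\deb E\ \text{ in }L^2,\label{weak}\\
(F^\ep-\Id)/\tau\to A_v\quad\text{and}\quad(R^\ep-\Id)/\tau\to A_v\quad\text{strongly in }L^2.\label{rot}
\end{gather}
In particular $u^\ep\deb u$ weakly, while $v^\ep\to v$ and $y^\ep\to(x',0)$ strongly, in $W^{1,2}$. Moreover,
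\begin{gather}
(E+p)'=e(u,v),\label{strain}\\
\liminf_{\ep\to0}\Big(\J^\ep_\alpha(y^\ep,P^\ep)-c_0\|E^\ep-E\|^2-c_0\|p^\ep-p\|^2\Big)\ge\J_\alpha(u,v,p).\label{lower}
\end{gather}
\end{teo}

\begin{proof}
\emph{Step 1: the strains.} By (H2) and (H4), $E^\ep$ and $p^\ep$ are bounded in $L^2$, so we may assume that $E^\ep\deb E$ and $p^\ep\deb p$. By Lemma \ref{diss} the function $H(p-p^0)$ is integrable, hence $p\in\md$ almost everywhere. Since $P^\ep\in K$ and $P^\ep\to\Id$ in measure, (M) gives $G^\ep\deb E+p$ in $L^2$. In particular $\|F^\ep-R^\ep\|\le C\delta$.

\emph{Step 2: the displacements.} By \eqref{bc}, Theorem \ref{plate} applies to $U^\ep$ and $R^\ep$ with $m\le C$. Thus $\nabla'(U^\ep)'$ is bounded in $L^2$. By \eqref{dir} and Rellich's theorem there is $\beta\in W^{1,2}(\omega;\R^3)$ such that, along a subsequence,
\[
(R^\ep e_3-e_3)/\tau\to\beta\quad\text{strongly in }L^2.
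\]
The third row of $R^\ep$ is related to its third column by
\[
(R^\ep)^Te_3-e_3=-(R^\ep)^T(R^\ep e_3-e_3).
\]
Together with $\|(R^\ep)'-\Id\|\le C\delta$, this shows first that $R^\ep\to\Id$ in $L^2$. By (M), it then shows that $((R^\ep)^Te_3-e_3)/\tau\to-\beta$ in $L^2$. Comparing the $(3,3)$ entries gives $\beta_3=0$. Hence $(R^\ep-\Id)/\tau$ and $(F^\ep-\Id)/\tau$ both converge strongly in $L^2$ to
\[
\begin{pmatrix}0&\beta'\\-(\beta')^T&0\end{pmatrix}.
\]
By \eqref{grad} it follows that $\partial_3(U^\ep)'\to\beta'$ and $\nabla U^\ep_3\to-\beta$ in $L^2$. In view of \eqref{bc}, $U^\ep$ is bounded in $W^{1,2}$, and we may assume that $U^\ep\deb U$. Then $U_3=v(x')$ with $\nabla'v=-\beta'\in W^{1,2}(\omega;\R^2)$, and $U'=u(x')-x_3\nabla'v$. This proves \eqref{weak} and \eqref{rot}. Condition \eqref{bc} passes to the weak limit and gives \eqref{bclim}.

\emph{Step 3: the limit strain.} Compute the upper left block of $((F^\ep)^TF^\ep-\Id)/(2\delta)$, once from \eqref{exact} and once from \eqref{grad}:
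\[
\Big(\sym G^\ep+\frac\delta2(G^\ep)^TG^\ep\Big)'=\sym\nabla'(U^\ep)'+\frac{\tau^2}{2\delta}\nabla'U_3^\ep\otimes\nabla'U_3^\ep+\frac\delta2\big(\nabla'(U^\ep)'\big)^T\nabla'(U^\ep)'.
\]
The two terms with the factor $\delta/2$ tend to zero in $L^1$, and $\nabla'U^\ep_3\to\nabla'v$ strongly in $L^2$. The weak $L^1$ limit of this identity is \eqref{strain}.

\emph{Step 4: the lower bound.} By (H1), the elastic energy density equals $W_{el}(\Id+\delta E^\ep)$. Apply Lemma \ref{quad} to $E^\ep$ on $V=\ms$, with $f(X):=W_{el}(\Id+X)$ if $\Id+X$ is positive definite and $f(X):=+\infty$ otherwise. Apply it also to $p^\ep$ on $V=\mthree$, with $f(X):=\widetilde W_{hard}(\Id+X)$. Together with Lemma \ref{diss}, this bounds the left-hand side of \eqref{lower} from below by
\[
\intom{\big(Q(E)+B(p)+H_D(p-p^0)\big)}.
\]
Finally, $Q(E)\ge Q_2(e(u,v)-p')$ by \eqref{strain}.
\end{proof}

\section{Construction of a recovery sequence}\label{rec}

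From now on we assume the following.
\begin{itemize}
\item[(A1)] $\gamma_d$ is a finite union of disjoint nontrivial closed intervals (closed connected subsets) of $\partial\omega$.
\item[(A2)] $P^{\ep,0}=\Id+\delta p^{\ep,0}$ has determinant one, $(p^{\ep,0})$ is bounded in $L^\infty(\Omega;\mthree)$, and $p^{\ep,0}\to p^0$ in $L^1$ for some $p^0\in L^\infty(\Omega;\md)$.
\end{itemize}
Under (A2), $p^{\ep,0}\to p^0$ also in $L^2$. Assumption (A1) is used only in the next lemma, a standard cut-off argument.

\begin{lem}\label{dens}
Let $j\in\{1,2\}$ and let $w\in W^{j,2}(\omega)$ vanish on $\gamma_d$, together with $\nabla'w$ if $j=2$. Then $w$ is a limit in $W^{j,2}(\omega)$ of functions in $C^\infty(\overline\omega)$ that vanish near $\gamma_d$.
\end{lem}

\begin{proof}
Let $N_r:=\{x'\in\omega:\dist(x',\gamma_d)<r\}$. For small $r$ and $a\in\gamma_d$, the boundary of $\omega_{a,r}$ contains a part of $\gamma_d$ of length at least $r$, by (A1). So if $f\in W^{1,2}(\omega)$ vanishes on $\gamma_d$, the Poincar\'e and trace inequalities on a square give $\|f\|_{L^2(\omega_{a,r})}\le Cr\|\nabla'f\|_{L^2(\omega_{a,r})}$. Summing the squares over a maximal $r$-separated subset of $\gamma_d$ and using \eqref{cells}, we get
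\[
\|f\|_{L^2(N_r)}\le Cr\|\nabla'f\|_{L^2(N_{\Lambda r})}.
\]
Take $\eta_r\in C^\infty(\R^2)$ equal to $1$ near $\gamma_d$ and to $0$ on $\omega\setminus N_r$, with $|(\nabla')^i\eta_r|\le Cr^{-i}$ for $i\le2$. Applying the inequality to $w$, and to $\nabla'w$ if $j=2$, yields
\[
\|\eta_rw\|_{W^{j,2}(\omega)}\le C\|(\nabla')^jw\|_{L^2(N_{\Lambda^2r})}\to0\quad\text{as }r\to0.
\]
For fixed $r$, the function $(1-\eta_r)w$ is the limit of $(1-\eta_r)w_n$, where $w_n\in C^\infty(\overline\omega)$ and $w_n\to w$ in $W^{j,2}(\omega)$.
\end{proof}

The deformations constructed next serve both for the upper bound and, in Section \ref{fin}, as comparison maps.

\begin{lem}\label{ansatz}
Let $(u,v)\in W^{1,2}(\omega;\R^2)\times W^{2,2}(\omega)$ satisfy \eqref{bclim}, and let $S\in L^2(\Omega;\ms)$ satisfy $S'=e(u,v)$. Then there are $(u_k,v_k,S_k)\in W^{1,\infty}\times W^{2,\infty}\times L^\infty$, converging to $(u,v,S)$ in $W^{1,2}\times W^{2,2}\times L^2$, with the following property. For each $k$ there are displacements $U_k^\ep$ satisfying \eqref{bc} and measurable maps $R_k^\ep:\Omega\to SO(3)$ such that, as $\ep\to0$, we have $U_k^\ep\to U_{u_k,v_k}$ in $W^{1,2}$ and
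\begin{equation}\label{expand}
F_\ep[U_k^\ep]=R_k^\ep+\delta S_k+o(\delta),\qquad R_k^\ep=\Id+\tau A_{v_k}+o(\tau)\qquad\text{in }L^\infty.
\end{equation}
\end{lem}

\begin{proof}
For $d\in L^2(\Omega;\R^3)$ set
\[
M(u,v,d):=\begin{pmatrix}\nabla'u-x_3(\nabla')^2v&d'\\0&d_3\end{pmatrix}.
\]
Then
\[
\sym M(u,v,d)-\frac\kappa2A_v^2=\begin{pmatrix}e(u,v)&d'/2\\(d')^T/2&d_3+\frac\kappa2|\nabla'v|^2\end{pmatrix},
\]
and we choose $d$ so that this matrix equals $S$. Lemma \ref{dens}, applied to $u-u^0$ and $v-v^0$, gives $(u_k,v_k)\in W^{1,\infty}\times W^{2,\infty}$ satisfying \eqref{bclim} and converging to $(u,v)$. Take $d_k\in C_c^\infty(\Omega;\R^3)$ with $d_k\to d$ in $L^2$. Put $M_k:=M(u_k,v_k,d_k)$ and $S_k:=\sym M_k-\frac\kappa2A_{v_k}^2$. Since $\nabla'v_k\to\nabla'v$ in $L^4$, we have $S_k\to S$ in $L^2$.

With $\zeta(x):=\int_0^{x_3}d_k(x',s)\,ds$, define
\[
U_k^\ep:=U_{u_k,v_k}+\begin{pmatrix}\ep\zeta'\\\ep^2\zeta_3\end{pmatrix},\qquad R_k^\ep:=\exp(\tau A_{v_k}+\delta\skw M_k).
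\]
Then $U_k^\ep$ satisfies \eqref{bc} and tends to $U_{u_k,v_k}$. Since $\tau^2=\kappa\delta+o(\delta)$,
\[
F_\ep[U_k^\ep]=\Id+\tau A_{v_k}+\delta M_k+O(\ep\delta),\qquad
R_k^\ep=\Id+\tau A_{v_k}+\delta\skw M_k+\frac{\kappa\delta}2A_{v_k}^2+o(\delta).
\]
This gives \eqref{expand}.
\end{proof}

\begin{teo}\label{limsup}
Assume (A1) and (A2). For every $(u,v,p)\in\A$ there are $(y^\ep,P^\ep)\in\A_\ep$ such that $U^\ep\to U_{u,v}$ strongly in $W^{1,2}$, $p^\ep\to p$ strongly in $L^2$, and
\[
\lim_{\ep\to0}\J^\ep_\alpha(y^\ep,P^\ep)=\J_\alpha(u,v,p).
\]
\end{teo}

\begin{proof}
Apply Lemma \ref{ansatz} with $S:=p+\mathbb L(e(u,v)-p')$, and let $y_k^\ep$ be the deformation with scaled displacement $U_k^\ep$. Choose $p_k\in L^\infty(\Omega;\md)$ with $p_k\to p$ in $L^2$, and set
\[
P_k^\ep:=\exp\big(\delta(p_k-p^0)\big)P^{\ep,0}=:\Id+\delta p_k^\ep.
\]
Fix $k$. By (A2), the maps $p_k^\ep=p_k-p^0+p^{\ep,0}+O(\delta)$ are uniformly bounded and tend to $p_k$ in $L^2$. Also $\det P_k^\ep=1$, so $P_k^\ep\in K$ for small $\ep$. The path $c(t)=\exp(t\delta(p_k-p^0))$ shows that
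\[
D(P^{\ep,0},P_k^\ep)\le\delta H_D(p_k-p^0).
\]
By \eqref{expand},
\[
(R_k^\ep)^TF_\ep[U_k^\ep](P_k^\ep)^{-1}=\Id+\delta(S_k-p_k^\ep)+o(\delta)\quad\text{in }L^\infty.
\]
Therefore (H1), (H3) and (H4) give
\[
\limsup_{\ep\to0}\J^\ep_\alpha(y_k^\ep,P_k^\ep)\le\intom{\big(Q(S_k-p_k)+B(p_k)+H_D(p_k-p^0)\big)}.
\]
By the choice of $S$, the right-hand side tends to $\J_\alpha(u,v,p)$ as $k\to\infty$. Letting $k=k(\ep)\to\infty$ slowly enough, we obtain a sequence with the stated convergences and with $\limsup_{\ep\to0}\J^\ep_\alpha(y^\ep,P^\ep)\le\J_\alpha(u,v,p)$. Theorem \ref{liminf} gives the matching lower bound.
\end{proof}

\begin{oss}
The competitor in \cite{D1} is $\exp(\delta p)$, and its dissipation is estimated with the help of the bound $D(\Id,P)\le C|P-\Id|$. That bound is not available when $H$ is infinite on nonsymmetric matrices. Indeed, \eqref{path} with $P_0=\Id$ gives $|\skw P|\le CD(\Id,P)^2$ whenever $D(\Id,P)<1$, so the bound fails for small rotations. The multiplicative competitor used above does not need it.
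\end{oss}

\section{Convergence of minimizers}\label{fin}

We can now prove the main theorem.

\begin{teo}\label{main}
Let $\alpha\ge3$ and assume (A1) and (A2). Let $(y^\ep,P^\ep)\in\A_\ep$ satisfy
\[
\J^\ep_\alpha(y^\ep,P^\ep)\le\inf_{\A_\ep}\J^\ep_\alpha+s_\ep,\qquad s_\ep\to0.
\]
Then there is a minimizer $(u,v,p)$ of $\J_\alpha$ on $\A$ such that, up to a subsequence,
\begin{align*}
u^\ep&\to u\quad\text{strongly in }W^{1,2}(\omega;\R^2),\\
v^\ep&\to v\quad\text{strongly in }W^{1,2}(\omega),\\
p^\ep&\to p\quad\text{strongly in }L^2(\Omega;\mthree),
\end{align*}
and $\J^\ep_\alpha(y^\ep,P^\ep)\to\J_\alpha(u,v,p)$. In fact $U^\ep\to U_{u,v}$ strongly in $W^{1,2}(\Omega;\R^3)$.
\end{teo}

\begin{proof}
\emph{Step 1: energies and strains.} Since $(u^0,v^0,p^0)\in\A$, Theorem \ref{limsup} gives
\[
\limsup_{\ep\to0}\J^\ep_\alpha(y^\ep,P^\ep)\le\inf_\A\J_\alpha<+\infty.
\]
Take the subsequence and the limits $u,v,p,E$ provided by Theorem \ref{liminf}. Comparison with \eqref{lower} shows that $(u,v,p)$ is a minimizer, that the energies converge, and that $E^\ep\to E$ and $p^\ep\to p$ strongly in $L^2$. By \eqref{exact} and (M),
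\begin{equation}\label{strong}
(F^\ep-R^\ep)/\delta=R^\ep(E^\ep P^\ep+p^\ep)\to S:=E+p\quad\text{strongly in }L^2.
\end{equation}

\emph{Step 2: displacements.} By \eqref{grad} and \eqref{rot}, $\partial_3(U^\ep)'$ and $\nabla U_3^\ep$ converge strongly in $L^2$. So does $U^\ep$, by Rellich's theorem. Only $\nabla'(U^\ep)'$ remains.

By \eqref{strain}, Lemma \ref{ansatz} applies to $(u,v,S)$. Write $F_k^\ep:=F_\ep[U_k^\ep]$. The displacement $U^\ep-U_k^\ep$ vanishes on $\Gamma_d$, and $F_\ep[U^\ep-U_k^\ep]=\Id+F^\ep-F_k^\ep$. We compare this matrix with the rotation $R^\ep(R_k^\ep)^T$, using the identity
\[
\Id+F^\ep-F_k^\ep-R^\ep(R_k^\ep)^T=(F^\ep-R^\ep)-(F_k^\ep-R_k^\ep)+(R^\ep-R_k^\ep)(\Id-R_k^\ep)^T.
\]
By \eqref{rot} and \eqref{expand}, $(R^\ep-R_k^\ep)/\tau\to A_v-A_{v_k}$ in $L^2$ and $(\Id-R_k^\ep)^T/\tau\to A_{v_k}$ in $L^\infty$. Using also \eqref{strong}, we find
\[
\lim_{\ep\to0}\frac1\delta\big\|F_\ep[U^\ep-U_k^\ep]-R^\ep(R_k^\ep)^T\big\|=\big\|S-S_k+\kappa(A_v-A_{v_k})A_{v_k}\big\|=:m_k.
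\]
Here $m_k\to0$, because $S_k\to S$ in $L^2$ and $A_{v_k}\to A_v$ in $L^4$. Estimate \eqref{inpl}, applied to $U^\ep-U_k^\ep$ and $R^\ep(R_k^\ep)^T$, now yields
\[
\limsup_{\ep\to0}\|\nabla'(U^\ep-U_{u,v})'\|\le C(m_k+m_k^2)+\|U_{u_k,v_k}-U_{u,v}\|_{W^{1,2}(\Omega)},
\]
with $C$ independent of $k$. Letting $k\to\infty$ gives $U^\ep\to U_{u,v}$ strongly in $W^{1,2}$. Averaging in $x_3$ gives the strong convergence of $u^\ep$ and $v^\ep$.
\end{proof}

\begin{oss}
Theorem \ref{main} contains \cite[Theorem 5.1]{D1}, where $p^{\ep,0}$ is in addition required to take values in $\md$. We have dropped this requirement for the following reason. For $X\in\md$ one has
\[
\det(\Id+\delta X)=1-\tfrac12\delta^2|X|^2+\delta^3\det X,
\]
so together with (A2) it would force $p^{\ep,0}=0$ for small $\ep$. Assumption (A2) alone allows every $p^0\in L^\infty(\Omega;\md)$, for instance through $P^{\ep,0}=\exp(\delta p^0)$.
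\end{oss}

\begin{thebibliography}{99}

\bibitem{BFM} R. Badal, M. Friedrich, L. Machill, \emph{Derivation of a von K\'arm\'an plate theory for thermoviscoelastic solids}, arXiv:2312.07196.

\bibitem{BG1} D. Blanchard, G. Griso, \emph{Decomposition of the deformations of a thin shell. Asymptotic behavior of the Green--St Venant's strain tensor}, J. Elasticity 101 (2010), 179--205.

\bibitem{BG2} D. Blanchard, G. Griso, \emph{Junction between a plate and a rod of comparable thickness in nonlinear elasticity. Part II}, arXiv:1203.2367.

\bibitem{BS} J. Braun, B. Schmidt, \emph{An atomistic derivation of von-K\'arm\'an plate theory}, arXiv:1907.00197.

\bibitem{C} P. G. Ciarlet, \emph{Mathematical Elasticity. Vol. II: Theory of Plates}, North-Holland, Amsterdam, 1997.

\bibitem{CM} P. G. Ciarlet, C. Mardare, \emph{Nonlinear Korn inequalities}, J. Math. Pures Appl. 104 (2015), 1119--1134.

\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, \emph{Uniform $W^{2,m}$ approximation of almost isometric maps}, arXiv:2609.37249.

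\bibitem{DNP} G. Dal Maso, M. Negri, D. Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002), 165--183.

\bibitem{D1} E. Davoli, \emph{Linearized plastic plate models as $\Gamma$-limits of 3D finite elastoplasticity}, ESAIM Control Optim. Calc. Var. 20 (2014), 725--747. Our numbering and remarks refer to the version arXiv:1305.0481.

\bibitem{D2} E. Davoli, \emph{Quasistatic evolution models for thin plates arising as low energy $\Gamma$-limits of finite plasticity}, Math. Models Methods Appl. Sci. 24 (2014); arXiv:1305.0477.

\bibitem{FK} M. Friedrich, M. Kru\v z\'ik, \emph{Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity}, arXiv:1902.10037.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

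\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, \emph{A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. 180 (2006), 183--236.

\bibitem{G} G. Griso, \emph{Asymptotic behavior of structures made of plates}, arXiv:1109.1903.

\bibitem{LM} M. Lecumberry, S. M\"uller, \emph{Stability of slender bodies under compression and validity of the von K\'arm\'an theory}, Arch. Ration. Mech. Anal. 193 (2009), 255--310.

\bibitem{MS} A. Mielke, U. Stefanelli, \emph{Linearized plasticity is the evolutionary $\Gamma$-limit of finite plasticity}, J. Eur. Math. Soc. 15 (2013), 923--948.

\bibitem{NR} S. Neukamm, K. Richter, \emph{Linearization and homogenization of nonlinear elasticity close to stress-free joints}, arXiv:2406.04831.

\end{thebibliography}
\end{document}
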